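\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}

\title{A short proof of the regular-convexity\\ of Ricci shrinker limit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li and Wang proved that, for limits of manifolds with a lower
Bakry-\'Emery Ricci bound and a locally controlled potential, the regular part
has almost everywhere constant dimension, and its full-measure stratum is
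almost everywhere convex and weakly convex. They also proved that the regular
part of a non-collapsed Ricci shrinker limit is strongly convex. We give a short
proof of these results, which include the corresponding theorems of
Colding-Naber. Instead of flowing a small ball along a geodesic, we move the
pole of the heat kernel along it and differentiate the distribution of distances
between points sampled from that kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{Ricci shrinker} consists of a complete Riemannian manifold $(M^m,g)$
and a function $f$ solving
\begin{align*}
Rc+Hess_f\ =\ \tfrac12 g,\qquad R+|\na f|^2\ =\ f,
\end{align*}
where $R$ is the scalar curvature. We base it at a minimum point $p$ of $f$, and
write $\mathcal M_m(A)$ for the class of shrinkers whose entropy
$\log\int_M(4\pi)^{-m/2}e^{-f}\dd V$ is at least $-A$.

Pointed-Gromov-Hausdorff limits of such manifolds may be singular. For a limit
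space $X$, let $\cR_k$ be the set of points at which every metric tangent cone is
isometric to $\R^k$, and call $\cR:=\bigcup_k\cR_k$ the \emph{regular part}. The
structure theory for limits of $\mathcal M_m(A)$ is due to
Li-Li-Wang~\cite{LLW}. Huang-Li-Wang~\cite[Theorem 1.1]{HLW} supplied the
remaining property that makes such a limit a conifold Ricci shrinker.

\begin{thm}[Regular-convexity for shrinkers]\label{thm:shrinker}
If $X$ is a pointed-Gromov-Hausdorff limit of a sequence in $\mathcal M_m(A)$,
then $\cR$ is strongly convex: whenever a minimal geodesic of $X$ meets $\cR$,
its interior lies in $\cR$.
\end{thm}

Their main theorem allows collapsing and concerns a much larger class.

\begin{defn}
Let $K\ge0$, and let $F>0$ be smooth and nondecreasing on $[0,\infty)$. The class
$\mathcal N_m(F,K)$ consists of the complete pointed manifolds $(M^m,p,g)$ with
a function $f\in C^2(M)$, minimal at $p$, such that
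\begin{align*}
Rc_f:=Rc+Hess_f\ \ge\ -Kg,\qquad \max\{|f|,|\na f|^2\}\ \le\ F^2(d(p,\cdot)).
\end{align*}
We put $\mathrm d\mu_f:=e^{-f}\dd V$ and equip $M$ with the renormalized measure
$\mu_f/\mu_f(B(p,1))$.
\end{defn}

A subset $S$ of a metric measure space $(X,d,\nu)$ is \emph{$\nu$-almost
everywhere convex} if $\nu\times\nu$-almost all pairs of its points are joined by
a minimal geodesic inside $S$. It is \emph{weakly convex} if any $x,y\in S$ are
joined inside $S$ by curves of length arbitrarily close to $d(x,y)$.

\begin{thm}\label{thm:main}
Let $(X,p,d,\nu)$ be a pointed-measured-Gromov-Hausdorff limit of a sequence in
$\mathcal N_m(F,K)$. Then $\nu(\cR_k)>0$ for exactly one $k$. This $k$ is at most
$m$, and $\cR_k$ has full measure, is $\nu$-almost everywhere convex and is weakly
convex. Moreover:
\begin{itemize}
\item[(a)] for every minimal geodesic $\gamma:[0,\ell]\to X$ and every $j$, the
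set $\{t\in(0,\ell):\gamma(t)\in\cR_j\}$ is closed in $(0,\ell)$;
\item[(b)] for every $x\in X$ and $\nu$-almost every $y$, some minimal geodesic
$\sigma:[0,1]\to X$ from $x$ to $y$ satisfies $\sigma((0,1])\subset\cR_k$.
\end{itemize}
\end{thm}

Here $k=0$ if $X$ is a point. The part preceding (a) is \cite[Theorem 1.5]{HLW},
and for $f\equiv0$ it is due to Colding-Naber~\cite{CN}. Both papers obtain (a)
for limits of minimal geodesics. Deng~\cite{Deng} extended the theory to all
geodesics of $RCD(K,N)$ spaces.

The proofs of convexity known to us follow the scheme of \cite{CN}, as does the
recent work of Li-Wang~\cite{LW} on tangent flows. (Bru\`e-Semola~\cite{BS} have
a different proof of the constancy of dimension.) In this scheme one transports a
ball $B(\gamma(t),r)$ by the gradient flow of the distance to an endpoint of
$\gamma$. The estimates on the distortion hold only near $\gamma$ and only on
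average, so they do not by themselves stop most of the ball from drifting away.
Excluding the drift is the hard step. It takes an induction over scales starting
from a Jacobi field estimate in \cite{CN,HLW}, and an induction in time in
\cite{Deng}.

Our proof has no such step, because it uses no flow. We consider the heat kernel
measure with pole $\gamma(t)$ at time $r^2$, which is automatically concentrated
near $\gamma(t)$. We sample finitely many points from it and show that the law of
their mutual distances, divided by $r$, varies continuously in $t$, uniformly in
$r$ (Theorem~\ref{thm:key}). The tools are the Bochner formula with its gradient
estimate, the Laplacian comparison and the Li-Yau Harnack inequality. Since these
laws determine a space up to isometry, (a) follows, and the rest is measure
theory. The potential is removed at the outset by a localization.

\begin{remark}
Several ingredients are borrowed. Smoothing the distance for a time of order
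$r^2$, bounding its Hessian in $L^2$ along the geodesic, and inserting this bound
in the first variation formula are ideas of \cite{CN}. So is the connectedness
argument in Section~\ref{sec:ext}. The velocity field of the heat kernel measure
along a curve, and the relation between its loss of speed and a Hessian term, come
from Gigli-Mantegazza~\cite{GM}. Kong-Zhu~\cite[Section 2]{KZ}, in work on scalar
curvature, estimate the resulting loss of length by an argument close to our proof
of \eqref{eq:loss}. The localization combines a time change, used for this purpose
by Sturm~\cite[Section 4]{Sturm} (see also \cite{HS}), with the warped products of
Lott~\cite{Lott}. What we believe to be new is Theorem~\ref{thm:key} and its use
in place of the flow.
\end{remark}

Section 2 collects the results we quote and removes the potential. Section 3
proves the estimate, and Section 4 deduces the two theorems. No result of
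\cite{BS,CN,Deng,HLW} is used. Our conventions are as follows.
\begin{enumerate}
\item Manifolds are connected, and $d_q:=d(q,\cdot)$.
\item On a manifold, $\sigma_{yz}:[0,1]\to M$ is the minimal geodesic from $y$ to
$z$. For each $y$ it is unique for almost every $z$.
\item A convergent sequence of spaces and its limit are embedded isometrically in
one proper metric space, in which points, curves and measures converge.
\item Of the conditions defining $\mathcal N_m(F,K)$, only $Rc_f\ge-Kg$ and
$|\na f|\le F(d_p)$ are needed. We may therefore take the potentials smooth:
replace the $i$-th one by a smooth function within $1/i$ of it in the uniform
$C^2$ norm, and $(F,K)$ by $(F+1,K+1)$. The limit is unchanged.
\end{enumerate}

\section{Background}

\subsection{Basic estimates}

Let $(M^n,g)$ be complete, with $f$ smooth and $Rc_f\ge-\kappa g$, $\kappa\ge0$.
Let $P_t$ and $H(x,y,t)$ be the heat semigroup and heat kernel of
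$\Delta_f=\Delta-\la\na f,\na\cdot\ra$. Then $P_t1=1$, and every bounded Lipschitz
function $u$ satisfies the Bakry-\'Emery estimate \cite[Section 3.2]{BGL}
\begin{align}\label{eq:BE}
|\na P_tu|^2\ \le\ e^{2\kappa t}P_t|\na u|^2 .
\end{align}
Suppose $|\na f|\le a$ on $B(q,\rho)$, and put $c:=a+\sqrt{(n-1)\kappa}$. By
\cite[Theorem 1.1]{WW},
\begin{align}\label{eq:lap}
\Delta_fd_q\ \le\ \frac{n-1}{d_q}+c\qquad\text{on }B(q,\rho)\setminus\{q\},
\end{align}
both off the cut locus and in the sense of distributions. Integrating
\eqref{eq:lap} in polar coordinates gives, for Borel $w\ge0$ and $0<\tau\le1$,
\begin{align}\label{eq:contract}
\int_{B(q,\rho)}w(\sigma_{qz}(\tau))\dd\mu_f(z)\ \le\
\tau^{-n}e^{c(1-\tau)\rho}\int_Mw\dd\mu_f .
\end{align}
The choice $w=1_{B(q,\tau\rho)}$ is the volume comparison.

When $f\equiv0$ we need two more facts, with $C=C(n,\kappa)$. By \eqref{eq:lap},
$e^{Ct}(1+d_q^2)$ is a nonnegative supersolution of the heat equation, so it
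dominates $P_t(1+d_q^2)$. Hence
\begin{align}\label{eq:moment}
P_td_q^2\ \le\ d_q^2+Ct\,(1+d_q^2),\qquad 0<t\le3 .
\end{align}
The Li-Yau Harnack inequality \cite[Theorem 2.2]{LY} gives
\begin{align}\label{eq:harnack}
H(x,y,s)\ \le\ C\Big(\frac ts\Big)^{n}
\exp\Big(\frac{d^2(y,z)}{2(t-s)}\Big)H(x,z,t),\qquad 0<s<t\le3 .
\end{align}

\subsection{Gromov-Hausdorff limits and their regular parts}\label{sec:limits}

By the volume comparison, every sequence in $\mathcal N_m(F,K)$ subconverges to a
proper geodesic space with a Radon measure of full support. The volume comparison
also shows that, for $x\in B(p,D)$ and $r,\theta\le1$, a $\theta r$-separated
subset of $B(x,r)$ has at most $C(m,F,K,D)\theta^{-m}$ points. Limits and their
tangent cones inherit such a bound, so $\cR_j=\emptyset$ for $j>m$. A point $x$
lies in $\cR_j$ exactly when $(X,r^{-1}d,x)\to(\R^j,0)$ as $r\to0$. In particular
$\cR_j$ is a Borel set.

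A \emph{Ricci limit space} is a pointed-measured-Gromov-Hausdorff limit of
complete $n$-manifolds with $Rc\ge-\kappa g$ and renormalized volume, for some
fixed $n$ and $\kappa$. From the theory of these spaces we need only the
following result.

\begin{thm}[Cheeger-Colding {\cite[Theorem 2.1]{CC97}}]\label{thm:CC}
In a Ricci limit space, $\nu(X\setminus\cR)=0$.
\end{thm}

Let $\omega$ be a Borel probability measure on a complete separable metric space
$(Y,d)$. For $N\ge2$ and $\phi\in C^1_c(\R^{N(N-1)/2})$, set
\begin{align*}
\phi[d,\omega]\ :=\ \int_{Y^N}
\phi\big((d(y_\alpha,y_\beta))_{\alpha<\beta}\big)
\dd\omega(y_1)\cdots\mathrm d\omega(y_N).
\end{align*}

\begin{thm}[Gromov {\cite[Section $3\frac12.5$]{Gromov}}]\label{thm:rec}
If $\omega$ and $\omega'$ have full support in $(Y,d)$ and $(Y',d')$, and
$\phi[d,\omega]=\phi[d',\omega']$ for all $N$ and $\phi$, then $Y$ and $Y'$ are
isometric.
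\end{thm}

This is elementary, by an argument of Vershik. Infinite independent samples from
the two spaces are almost surely dense, and their distance matrices have the same
law. So $Y$ and $Y'$ contain dense sequences with the same mutual distances.

\subsection{Removing the potential function}

It is observed in \cite{HLW} that the conformal change by the potential does not
preserve geodesics. The conformal factor below equals $1$ on the region of
interest, so this difficulty does not arise.

\begin{prop}\label{prop:local}
Let $X$ be as in Theorem~\ref{thm:main} and let $D\ge2$. There are a Ricci limit
space $(X',p',d',\nu')$ and a measure-preserving isometry from $B(p,D)\subset X$
onto $B(p',D)\subset X'$ taking $p$ to $p'$.
\end{prop}

\begin{proof}
Taking products with shrinking circles, we may assume $m\ge2$. Let $(M,p,g,f)$ be
a member of the sequence. Constants $C$ depend only on $m,F,K,D$.

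\emph{Step 1: A cutoff function.} Let $\eta_0=\psi(d_p)$, where $\psi$ is smooth
and nonincreasing, equal to $1$ on $[0,2D]$ and to $0$ on $[3D,\infty)$. Then
$\eta_0$ has compact support, $|\na\eta_0|\le C$, and $\Delta_f\eta_0\ge-C$ as a
distribution, by \eqref{eq:lap}. For $t\le1$, the smooth function $u=P_t\eta_0$
has $|\na u|\le C$ by \eqref{eq:BE}, and
$\Delta_fu(x)=\int\eta_0\,\Delta_fH(x,\cdot,t)\dd\mu_f\ge-C$. Take $t$ so small
that $|u-\eta_0|<\frac13$ on $\{d_p\le3D\}$. Let $\eta=\chi(u)$, where $\chi$ is
smooth and nondecreasing, equal to $0$ below $\frac13$ and to $1$ above
$\frac23$. Then
\begin{align*}
0\le\eta\le1,\qquad |\na\eta|\le C,\qquad \Delta_f\eta\ge-C,\qquad
\eta=1\ \text{on }B(p,2D),
\end{align*}
and the component $\tilde M$ of $\{\eta>0\}$ containing $p$ lies in $B(p,3D)$.

\emph{Step 2: A conformal change.} On $\tilde M$ put
\begin{align*}
\lambda=-\log\eta,\qquad \tilde g=\eta^{-2}g,\qquad \tilde f=f+(m-2)\lambda .
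\end{align*}
The function $\lambda$ is proper on $\tilde M$, and
$|\mathrm d\lambda|_{\tilde g}=|\na\eta|\le C$. Hence $\tilde g$ is complete and
$|\mathrm d\tilde f|_{\tilde g}\le C$. When we add the conformal transformation
laws of the Ricci tensor and of the Hessian, the Hessian of $\lambda$ cancels:
\begin{align*}
\widetilde{Rc}_{\tilde f}\ =\ Rc_f-(\Delta_f\lambda)g
-(m-2)\,\mathrm d\lambda\otimes\mathrm d\lambda
-\mathrm d\lambda\otimes\mathrm df-\mathrm df\otimes\mathrm d\lambda .
\end{align*}
Since $\eta^2\Delta_f\lambda=|\na\eta|^2-\eta\Delta_f\eta\le C$, it follows that
$\widetilde{Rc}_{\tilde f}\ge-C\tilde g$. Also $\tilde g\ge g$, and
$(\tilde g,\tilde f)=(g,f)$ on $B(p,2D)$. Therefore the $D$-balls about $p$ in $M$
and in $\tilde M$ coincide as metric measure spaces.

\emph{Step 3: A warped product.} Give $\tilde M\times S^2$ the complete metric
$\tilde g+\epsilon^2e^{-\tilde f}g_{S^2}$. Its Ricci tensor has no mixed terms.
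On horizontal vectors it equals
$\widetilde{Rc}_{\tilde f}-\frac12\mathrm d\tilde f\otimes\mathrm d\tilde f
\ge-C\tilde g$, and on vertical unit vectors it equals
\begin{align*}
\epsilon^{-2}e^{\tilde f}+\tfrac12\tilde\Delta_{\tilde f}\tilde f\ =\
\epsilon^{-2}e^{\tilde f}+\tfrac12\eta^2\Delta_ff
+\tfrac{m-2}2\big(|\na\eta|^2-\eta\Delta_f\eta\big).
\end{align*}
As $\tilde M$ is relatively compact in $M$, the last two terms are bounded and
$\tilde f\ge f$ is bounded below, with bounds depending on $M$. So this expression
is positive for small $\epsilon$. As $\epsilon\to0$ the fibres shrink uniformly,
and the volume always projects to a constant multiple of
$e^{-\tilde f}\dd V_{\tilde g}$.

Apply this to each $M_i$, with $\epsilon_i\to0$ fast enough. We obtain complete
$(m+2)$-manifolds with Ricci curvature at least $-C$ and with the same
subsequential limits as the weighted manifolds $\tilde M_i$. Any such limit serves
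as $X'$.
\end{proof}

\section{Heat kernel measures along a geodesic}

In this section $(M^n,g)$ is complete, $Rc\ge-\kappa g$ and $0<r\le1$. Fix $N$ and
$\phi$ as in Section~\ref{sec:limits}, and define
\begin{align*}
\omega_{x,r}\ :=\ H(x,\cdot,r^2)\dd V,\qquad
G(x)\ :=\ \phi[r^{-1}d,\omega_{x,r}].
\end{align*}

\begin{thm}\label{thm:key}
Let $\gamma:[0,\ell]\to M$ be piecewise smooth, with $|\dot\gamma|\le1$ and
$d(\gamma(0),\gamma(\ell))\ge\ell-r^2$. Let $I=[\delta,\ell-\delta]$, where
$0<\delta<\ell/2$. Then
\begin{align*}
\int_I|(G\circ\gamma)'|^2\dd t\ \le\ C(n,\kappa,\ell,\delta,\phi).
\end{align*}
In particular $|G(\gamma(t))-G(\gamma(t'))|^2\le C|t-t'|$ for $t,t'\in I$.
\end{thm}

We first bound $\na G$ at one point in terms of an arbitrary function $h$, and
then choose $h$.

\subsection{Moving the pole of the heat kernel}

\begin{lem}\label{lem:point}
Let $h$ be bounded and smooth with $|\na h|\le e^{\kappa r^2}$, and let
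$s\in[2r^2,3r^2]$. For $x\in M$ and $\xi\in T_xM$ with $|\xi|\le1$ we have, with
$C=C(n,\kappa,\phi)$,
\begin{align*}
\la\na G,\xi\ra^2\ \le\
\frac C{r^2}\Big(e^{2\kappa r^2}-\la\na P_{r^2}h,\xi\ra\Big)
+C\,P_s|Hess_h|^2(x).
\end{align*}
\end{lem}

\begin{proof}
Write $\omega=\omega_{x,r}$, and let $\|\cdot\|$ be the $L^2(\omega)$ norm of
vector fields.

\emph{Step 1: The velocity of $\omega$.} For bounded Lipschitz $u$, \eqref{eq:BE}
gives $|\la\na P_{r^2}u,\xi\ra|\le e^{\kappa r^2}\|\na u\|$. By the Riesz
representation theorem there is a vector field $v$ with $\|v\|\le e^{\kappa r^2}$
such that, for all these $u$,
\begin{align}\label{eq:v}
\la\na P_{r^2}u,\xi\ra\ =\ \int\la\na u,v\ra\dd\omega .
\end{align}
Taking $u=h$ and expanding the square, we get
\begin{align}\label{eq:close}
\|v-\na h\|^2\ \le\ 2\Big(e^{2\kappa r^2}-\la\na P_{r^2}h,\xi\ra\Big).
\end{align}

\emph{Step 2: Differentiating $G$.} The function
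$\Phi(y_1,\dots,y_N):=\phi\big((d(y_\alpha,y_\beta)/r)_{\alpha<\beta}\big)$ is
bounded and Lipschitz on $M^N$. Its heat flow at time $r^2$ is the smooth function
$\int\Phi\dd\omega_{x_1,r}\cdots\mathrm d\omega_{x_N,r}$, whose restriction to the
diagonal is $G$. Applying \eqref{eq:v} in each variable gives
\begin{align*}
\la\na G,\xi\ra\ =\ \int_{M^N}\sum_\alpha
\la\na_{y_\alpha}\Phi,v(y_\alpha)\ra\dd\omega^{\otimes N}.
\end{align*}
Choose $L$ such that $\phi$ is supported in $(-L,L)^{N(N-1)/2}$. By the chain rule,
\begin{align*}
|\la\na G,\xi\ra|\ \le\ \frac Cr\iint_{d(y,z)<Lr}
\big|\la\na_yd,v(y)\ra+\la\na_zd,v(z)\ra\big|\dd\omega(y)\dd\omega(z).
\end{align*}
If $v$ is replaced by $\na h$, the expression between the bars is the integral of
the second derivative of $h$ along the unit speed minimal geodesic from $y$ to
$z$. This geodesic is shorter than $Lr$, so
\begin{align}\label{eq:split}
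|\la\na G,\xi\ra|\ \le\ \frac Cr\|v-\na h\|+C\int_0^1J(\tau)\dd\tau,
\end{align}
where
\begin{align*}
J(\tau)\ :=\ \iint_{d(y,z)<Lr}|Hess_h|(\sigma_{yz}(\tau))\dd\omega(y)\dd\omega(z).
\end{align*}

\emph{Step 3: The Hessian term.} We argue as in the segment inequality of
\cite{CC96}. Since $J(\tau)=J(1-\tau)$, we may assume $\tau\ge\frac12$. Fix $y$.
For $z\in B(y,Lr)$, \eqref{eq:harnack} gives
$H(x,z,r^2)\le CH(x,\sigma_{yz}(\tau),s)$. Hence \eqref{eq:contract}, with
$w=|Hess_h|\,H(x,\cdot,s)$, yields
\begin{align*}
\int_{B(y,Lr)}|Hess_h|(\sigma_{yz}(\tau))\dd\omega(z)\ \le\ C\,P_s|Hess_h|(x).
\end{align*}
Integrating in $y$ against the probability measure $\omega$, we obtain
\begin{align*}
J(\tau)\ \le\ C\,P_s|Hess_h|(x)\ \le\ C\big(P_s|Hess_h|^2(x)\big)^{1/2}.
\end{align*}
Insert this and \eqref{eq:close} into \eqref{eq:split}, and square.
\end{proof}

\subsection{Smoothing the distance to an endpoint}

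\begin{lem}\label{lem:h}
Let $\gamma$ and $I$ be as in Theorem~\ref{thm:key}. There are $s\in(2r^2,3r^2)$
and a bounded smooth function $h$ with $|\na h|\le e^{\kappa r^2}$ such that, with
$C=C(n,\kappa,\ell,\delta)$,
\begin{align*}
\int_I\big(1-\la\na P_{r^2}h,\dot\gamma\ra\big)\dd t\ \le\ Cr^2,\qquad
\int_IP_s|Hess_h|^2(\gamma(t))\dd t\ \le\ C.
\end{align*}
\end{lem}

\begin{proof}
Put $q=\gamma(0)$, $q'=\gamma(\ell)$, $b=\min\{d_q,\ell\}$ and $T=3r^2$. For
$t\in I$ and $0<s\le T$, Jensen's inequality and \eqref{eq:moment} give
\begin{align*}
P_sd_q(\gamma(t))\ \le\ (t^2+Cr^2)^{1/2}\ \le\ t+Cr^2,
\end{align*}
and likewise $P_sd_{q'}(\gamma(t))\le\ell-t+Cr^2$. Since
$\ell-r^2-d_{q'}\le b\le d_q$, it follows that $|P_sb(\gamma(t))-t|\le Cr^2$.
Using this at the two ends of $I$, we get
\begin{align}\label{eq:loss}
\int_I\big(1-\la\na P_sb,\dot\gamma\ra\big)\dd t\ \le\ Cr^2,\qquad 0<s\le T.
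\end{align}

The function $W(\cdot,s):=1-e^{-2\kappa s}|\na P_sb|^2$ is smooth for $s>0$, and
nonnegative by \eqref{eq:BE}. The Bochner formula gives
$(\partial_s-\Delta)W\ge2e^{-2\kappa s}|Hess_{P_sb}|^2$. By the maximum principle
on an exhaustion by compact domains, a nonnegative supersolution dominates the
Duhamel integral of its source term. Thus
\begin{align*}
2\int_0^TP_s|Hess_{P_{T-s}b}|^2\dd s\ \le\ e^{2\kappa T}W(\cdot,T)\ =\
e^{2\kappa T}-|\na P_Tb|^2 .
\end{align*}
Along $\gamma$ the right side is at most
$e^{2\kappa T}-1+2(1-\la\na P_Tb,\dot\gamma\ra)$, because $|\dot\gamma|\le1$. So
\eqref{eq:loss} implies
\begin{align*}
\int_0^T\!\!\int_IP_s|Hess_{P_{T-s}b}|^2(\gamma(t))\dd t\dd s\ \le\ Cr^2 .
\end{align*}
Choose $s\in(2r^2,3r^2)$ for which the inner integral is at most $C$, and put
$h=P_{T-s}b$. Then $|\na h|\le e^{\kappa r^2}$ by \eqref{eq:BE}, and
\eqref{eq:loss} applies to $P_{r^2}h=P_{4r^2-s}b$.
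\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Take $h$ and $s$ from Lemma~\ref{lem:h}, apply Lemma~\ref{lem:point} with
$\xi=\dot\gamma(t)$, and integrate over $I$, using $e^{2\kappa r^2}\le1+Cr^2$.
\end{proof}

\section{Convexity of the regular part}

\subsection{Tangent cones along minimal geodesics}

\begin{lem}\label{lem:limit}
Let $(M_i^n,g_i)$ be complete with $Rc\ge-\kappa g_i$, let $0<r_i\le1$, and
suppose that $(M_i,r_i^{-1}d_i,x_i)\to(Y,d_Y,y)$. Then there is a probability
measure $\omega$ of full support on $Y$ such that, along a subsequence,
$\phi[r_i^{-1}d_i,\omega_{x_i,r_i}]\to\phi[d_Y,\omega]$ for all $N$ and $\phi$.
\end{lem}

\begin{proof}
By \eqref{eq:moment}, $\int d_x^2\,H(x,\cdot,t)\dd V\le Ct$ for $t\le1$. So the
measures $\omega_{x_i,r_i}$ are tight in the rescaled metrics, and a subsequence
converges weakly to a probability measure $\omega$ on $Y$. The $N$-fold products
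converge as well, which gives the stated limits.

It remains to check the support; we drop the index $i$. The same moment bound puts
at least half the mass of $H(x,\cdot,r^2/2)$ in a ball $B=B(x,C_0r)$, with
$C_0=C_0(n,\kappa)$. Hence $H(x,\cdot,r^2/2)\ge1/(2\,\mathrm{Vol}\,B)$ at some
point of $B$. By \eqref{eq:harnack} and the volume comparison,
\begin{align*}
\omega_{x,r}(B(z,\theta r))\ \ge\ c(n,\kappa,L,\theta)\ >\ 0
\qquad\text{for all }z\in B(x,Lr),\ 0<\theta\le1 .
\end{align*}
Therefore $\omega$ gives positive mass to every ball of $Y$.
\end{proof}

\begin{prop}\label{prop:closed}
Assertion (a) of Theorem~\ref{thm:main} holds in every Ricci limit space $X$.
\end{prop}

\begin{proof}
Write $X=\lim M_i$, and let $\gamma$ have unit speed. Then $\gamma$ is a uniform
limit of piecewise smooth curves $\gamma_i:[0,\ell]\to M_i$ with
$|\dot\gamma_i|\le1$. Indeed, approximate the points of a partition of $\gamma$ by
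points of $M_i$, join these by minimal geodesics, slow the parameter by a factor
tending to $1$, and refine the partition slowly as $i\to\infty$. In particular
$d_i(\gamma_i(0),\gamma_i(\ell))\to\ell$.

Suppose that $t_i\to t\in(0,\ell)$ and $\gamma(t_i)\in\cR_j$. Let
$Y=\lim(X,r_i^{-1}d,\gamma(t))$ be any tangent cone at $\gamma(t)$. After replacing
$\{r_i\}$ by a subsequence that decreases fast enough, we also have
$(X,r_i^{-1}d,\gamma(t_i))\to\R^j$. Next replace $\{(M_i,\gamma_i)\}$ by a
subsequence that converges so fast that
$d_i(\gamma_i(0),\gamma_i(\ell))\ge\ell-r_i^2$ and
\begin{align*}
(M_i,r_i^{-1}d_i,\gamma_i(t))\to Y,\qquad
(M_i,r_i^{-1}d_i,\gamma_i(t_i))\to\R^j .
\end{align*}
For every $N$ and $\phi$, Theorem~\ref{thm:key} gives
\begin{align*}
\big|\phi[r_i^{-1}d_i,\omega_{\gamma_i(t),r_i}]
-\phi[r_i^{-1}d_i,\omega_{\gamma_i(t_i),r_i}]\big|^2\ \le\ C|t-t_i|\ \to\ 0 .
\end{align*}
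By Lemma~\ref{lem:limit} and Theorem~\ref{thm:rec}, $Y$ is isometric to $\R^j$.
Base points play no role, since $\R^j$ is homogeneous. Hence $\gamma(t)\in\cR_j$.
\end{proof}

\subsection{Extension of minimal geodesics and the main theorems}\label{sec:ext}

Consider the set of pairs that can be extended past their second point,
\begin{align*}
E\ :=\ \{(x,y)\in X\times X:\ d(x,y)+d(y,z)=d(x,z)\ \text{for some }z\ne y\}.
\end{align*}
It is Borel: since $X$ is proper, requiring $1/i\le d(y,z)\le i$ defines a closed
set for each $i$. Part (i) of the next lemma is known (see \cite{Honda,vR}), as is
the passage to the limit in its proof (see \cite{Ohta}).

\begin{lem}\label{lem:rays}
Let $(X,d,\nu)$ be a Ricci limit space other than a point, and let $x\in X$. For
almost every $y\in X$,
\begin{itemize}
\item[(i)] $(x,y)\in E$;
\item[(ii)] there are an integer $j$ and a minimal geodesic $\sigma:[0,1]\to X$
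from $x$ to $y$ such that $\sigma((0,1))\subset\cR_j$.
\end{itemize}
\end{lem}

\begin{proof}
Write $X=\lim M_i^n$ and let $x_i\to x$. Fix $\rho>0$ and put $B=B(x,\rho)$. Push
the renormalized volume of $B(x_i,\rho)$ forward by $y\mapsto\sigma_{x_iy}$. By the
Arzel\`a-Ascoli theorem these measures live on a fixed compact set of curves. So a
subsequence converges weakly to a finite measure $\Pi$ on the minimal geodesics
$\sigma:[0,1]\to X$ that start at $x$ and have length at most $\rho$. Write
$e_\tau(\sigma)=\sigma(\tau)$. Testing against compactly supported continuous
functions and using \eqref{eq:contract}, we get
\begin{align}\label{eq:Pi}
(e_1)_*\Pi=\nu\ \text{ on }B,\qquad
(e_\tau)_*\Pi\ \le\ \tau^{-n}e^{c(1-\tau)\rho}\,\nu\quad\text{for }0<\tau<1 .
\end{align}

For $0<\tau<1$ the point $\sigma(\tau)$ always lies in
$B':=\{y\in B:(x,y)\in E\}$. Hence
$\nu(B)\le\tau^{-n}e^{c(1-\tau)\rho}\nu(B')$. Letting $\tau\to1$ proves (i) on $B$.

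By \eqref{eq:Pi} and Theorem~\ref{thm:CC}, $\Pi$-almost every $\sigma$ satisfies
$\sigma(\tau)\in\cR$ for all rational $\tau\in(0,1)$. For such $\sigma$, consider
the sets $\{\tau\in(0,1):\sigma(\tau)\in\cR_j\}$ with $j\le n$. They are finite in
number and disjoint, their union is dense, and they are closed in $(0,1)$ by
Proposition~\ref{prop:closed}. So they cover $(0,1)$, and by connectedness one of
them is the whole interval. Take a countable union of compact sets of such
geodesics that has full $\Pi$-measure. Its image under $e_1$ is Borel and contains
almost all of $B$. This proves (ii) on $B$, and $\rho$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Ricci limit spaces.} We show that such a space has a stratum $\cR_k$
of full measure, for which (b) holds. We may assume that it is not a point.

Let $x,y,\sigma,j$ be as in Lemma~\ref{lem:rays}(ii). If $(x,y)\in E$, then
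$\sigma$ followed by a minimal geodesic from $y$ to the corresponding point $z$ is
still minimal. Hence $y\in\cR_j$ by Proposition~\ref{prop:closed}. In the same
way, $(y,x)\in E$ implies $x\in\cR_j$. (Both conclusions are trivial if $x=y$.)

By Lemma~\ref{lem:rays}(i) and Fubini's theorem, there is a point $x_0$ such that
both $(x_0,y)$ and $(y,x_0)$ lie in $E$ for almost every $y$. Therefore $x_0$ lies
in some $\cR_k$, and almost every $y$ lies in the same $\cR_k$.

Now let $x$ be arbitrary. Almost every $y$ lies in $\cR_k$ and satisfies (i) and
(ii). For such $y$ we have $y\in\cR_j\cap\cR_k$, so $j=k$. This is (b).

\emph{Step 2: Limits of $\mathcal N_m(F,K)$.} For each $D\ge2$, the isometry of
Proposition~\ref{prop:local} preserves tangent cones. By Step 1, some $\cR_k$ has
full measure in $B(p,D)$. This $k$ does not depend on $D$, because
$\nu(B(p,1))>0$, and $k\le m$ by Section~\ref{sec:limits}. Every minimal geodesic
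of $X$ lies in some $B(p,D)$, so Proposition~\ref{prop:closed} gives (a). Every
minimal geodesic of $X'$ with endpoints in $B(p',D/2)$ stays in $B(p',D)$, so
Step 1 gives (b).

\emph{Step 3: Convexity.} The minimal geodesics $\sigma:[0,1]\to X$ with
$\sigma(\tau)\in\cR_k$ for all rational $\tau\in[0,1]$ form a Borel set, and by (a)
they lie entirely in $\cR_k$. Their pairs of endpoints form an analytic set, which
is therefore $\nu\times\nu$-measurable. By (b) and Fubini's theorem it has full
measure. Thus $\cR_k$ is almost everywhere convex.

Finally, let $x,y\in\cR_k$ and $\epsilon>0$. By (b), almost every
$z\in B(x,\epsilon)$ is joined to both $x$ and $y$ by minimal geodesics in
$\cR_k$. Such a $z$ exists because $\nu$ has full support, and the resulting
broken geodesic has length at most $d(x,y)+2\epsilon$. Thus $\cR_k$ is weakly
convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shrinker}]
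On a shrinker, $R\ge0$ by \cite{Chen} and $f\le\frac14(d_p+\sqrt{2m})^2$ by
\cite[Lemma 2.1]{HM}. Since $|\na f|^2=f-R$, the shrinker belongs to
$\mathcal N_m(F,0)$ with $F(t)=\frac12(t+\sqrt{2m})$. Along a subsequence the
renormalized measures converge, so Theorem~\ref{thm:main}(a) holds in $X$.

By \cite[Theorem 1.1]{LLW}, $\cR$ is open in $X$ and is a smooth Riemannian
$m$-manifold whose length metric is $d$. In particular $\cR=\cR_m$. (That paper
assumes $m\ge4$. For smaller $m$, apply it to the products with the Gaussian
shrinker $\R^3$.) Suppose that a minimal geodesic $\gamma:[0,\ell]\to X$ meets
$\cR$, possibly at an endpoint. Then $\{t\in(0,\ell):\gamma(t)\in\cR\}$ is open
and nonempty. It is closed in $(0,\ell)$ by (a), so it is all of $(0,\ell)$.
\end{proof}

\section{Discussion}

In the last paragraph of the proof, the shrinker equation served only to make
$\cR=\cR_m$ open. The same argument shows that, in any limit of
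$\mathcal N_m(F,K)$, an open stratum $\cR_j$ is strongly convex.

Lemmas~\ref{lem:point} and~\ref{lem:h} take the place of the integral excess
estimate, the Jacobi field estimate, the selection of good sets and the induction
over scales in \cite[Sections 3 and 4.1]{HLW}. Because Theorem~\ref{thm:key}
allows curves that are only almost minimizing, it reaches every geodesic of the
limit. Geodesics can then be concatenated freely, and each end can be extended
separately. This is why the cut locus estimate on $M\times M$ in
\cite[Section 4.2]{HLW} is not needed either.

The proofs in \cite{CN,Deng,HLW} pass through an explicit H\"older bound for the
Gromov-Hausdorff distance between small balls centred on a geodesic. We bypass
this intermediate result and do not reprove it. Theorem~\ref{thm:key} has the
H\"older exponent $\frac12$ for each test function $\phi$, but we return from
distance distributions to metric spaces by compactness, which gives no rate.

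\end{document}
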